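\documentclass[aps,pra,onecolumn,notitlepage,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb E}
\newcommand{\Scl}{S_{\rm cl}}
\newcommand{\vr}{\mathbf r}
\newcommand{\vR}{\mathbf R}
\newcommand{\vq}{\mathbf q}

\begin{document}
\title{The line shape of a mobile Rydberg impurity in an interacting Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gaussian absorption line of a Rydberg superpolaron was derived for an
immobile impurity in an ideal Bose gas. We remove both restrictions. For
arbitrary boson-boson interactions, impurity mass, coupling strength and
temperature, we prove that the exact many-body overlap differs from the overlap
of frozen atoms by at most ten times the value that second-order perturbation
theory gives for this difference. We also bound the difference by the $f$-sum
rule alone, with an optimal thermal coefficient and a ground-state coefficient
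within $20\%$ of optimal. This reduces the emergence of the Gaussian line to a
question about equilibrium density fluctuations. We prove that the line is
Gaussian in a Gross-Pitaevskii condensate, where interactions narrow it. Near the
critical point of the ideal gas it remains non-Gaussian however many atoms fill
the Rydberg orbit.
\end{abstract}
\maketitle

\textit{Introduction.---} A Rydberg electron can bind the ground-state atoms
inside its orbit \cite{Greene}. As their number grows, separate molecular lines
merge into one broad feature \cite{Gaj}. Schmidt, Sadeghpour and Demler
\cite{SSD} treated this crossover as a quantum quench and showed that it ends in
a Gaussian line, the signature of a superpolaron. Rydberg polarons were then
observed in strontium \cite{Camargo}. The derivation in Ref.~\cite{SSD} needs the
bosons to evolve independently. It therefore assumes an ideal gas and an
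infinitely heavy impurity, and at finite temperature it also factorizes the
response of the condensate and the thermal cloud.

Drescher, Salmhofer and Enss \cite{Drescher} have since replaced the
factorization by an exact formula, still for a static impurity in an ideal gas.
Durst and Eiles \cite{Durst} mapped the onset of the Gaussian in an ideal
condensate. Determinant calculations for mobile impurities approximate or omit
the coupling between bosons that recoil induces \cite{Schmidt18,Etrych}. Rigorous
work on mobile impurities in interacting gases has obtained a linear
impurity-phonon coupling in mean-field limits \cite{Lampart}, a model that does
not describe molecule formation.

A much older description freezes the atoms and identifies the spectrum with the
distribution of their potential energy. This is the quasi-static theory of
pressure broadening \cite{Margenau}, or the semiclassical Franck-Condon principle
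\cite{Lax}. It reproduces the envelope of Rydberg spectra
\cite{Schlag,Schmidt18}. Its usual justification is the agreement of the first
two spectral moments \cite{Lax} or a semiclassical expansion \cite{Hupper}.
Neither bounds the error in a correlated many-body system.

Here we prove such a bound. Its constants are pure numbers, and its only input is
a two-point function of the gas before the excitation. To our knowledge no bound
of this kind was previously available. We use it to establish the superpolaron
line in the presence of interactions and recoil, and to identify a regime in
which a different line takes its place.

\textit{Model for a mobile impurity.---} We set $\hbar=k_B=1$ and consider $N$
bosons of mass $m$ and one distinguishable impurity of mass $M$. Before and after
the excitation the Hamiltonians are
\begin{equation}\label{H}
H_0=\frac{\mathbf P^2}{2M}+\sum_{i=1}^N\frac{\mathbf p_i^2}{2m}
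+W(\vR,\vr_1,\dots,\vr_N),\qquad
H=H_0+U,\qquad U=\sum_{i=1}^N V(\vr_i-\vR).
\end{equation}
The term $W$ contains the trap, the boson-boson interaction and any interaction
with the unexcited impurity. For $M=\infty$ the position $\vR$ is fixed. The
Rydberg potential $V$ is real and bounded, as it is when the innermost region is
cut off \cite{SSD}. Its depth and its number of bound states are unrestricted.

We need one property of $H_0$:
\begin{quote}
(P) For every $u>0$, $e^{-uH_0}$ has finite trace and a nonnegative kernel in the
position representation.
\end{quote}
By the Feynman-Kac formula, (P) holds for bosons in a box or harmonic trap with
interactions bounded below, hard cores included. The initial state is
$\varrho=e^{-\beta H_0}/Z$ with $T=1/\beta$. At $T=0$ it is the ground state,
assumed nondegenerate. Brackets denote averages in this state. The results also
hold in the grand-canonical ensemble.

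\textit{Impurity spectra from equilibrium fluctuations.---} The exact overlap and
its frozen-atom counterpart are
\begin{equation}
S(t)=\langle e^{iH_0t}e^{-iHt}\rangle,\qquad \Scl(t)=\langle e^{-iUt}\rangle .
\end{equation}
They define the spectra $A(\omega)=2\,{\rm Re}\int_0^\infty e^{i\omega t}S(t)\,dt$
and $A_{\rm cl}(\omega)$. Divided by $2\pi$, both are probability distributions
with mean $\langle U\rangle$ and variance
$\sigma^2=\langle U^2\rangle-\langle U\rangle^2$. The second is the histogram of
$U$ over position measurements of the correlated quantum gas.

If $U$ is replaced by $\lambda U$, the Dyson series gives
$S-\Scl=\lambda^2\Delta+O(\lambda^3)$, where
\begin{equation}\label{Delta}
\Delta(t)=\int_0^t(t-s)\,\big\langle[U-U(s)]\,U\big\rangle\,ds,\qquad
U(s)=e^{iH_0s}Ue^{-iH_0s}.
\end{equation}
For Lipschitz $V$ one has $\Delta(t)=iFt^3/6+o(t^3)$ at short times, with the
$f$-sum
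\begin{equation}\label{F}
F=\Big\langle\frac1{2m}\sum_i|\nabla V(\vr_i-\vR)|^2
+\frac1{2M}\Big|\sum_i\nabla V(\vr_i-\vR)\Big|^2\Big\rangle .
\end{equation}
Our main result is that these lowest-order quantities control the difference at
every coupling strength.

\medskip\noindent\textbf{Theorem.} \emph{Assume (P). For all $T\ge0$ and $t\ge0$,}
\begin{equation}\label{main}
|S(t)-\Scl(t)|\le10\,|\Delta(t)| .
\end{equation}
\emph{If $V$ is Lipschitz, then also}
\begin{align}
|S(t)-\Scl(t)|&\le F\Big(t^3+\frac{Tt^4}{12}\Big)&&(T\ge0),\label{mainT}\\
|S(t)-\Scl(t)|&\le \frac{Ft^3}{5}&&(T=0).\label{main0}
\end{align}

The weak-coupling limit shows that Eq.~\eqref{main} is optimal up to the factor
ten. The coefficient $1/12$ cannot be lowered, and $1/5$ cannot be lowered below
$1/6$. Without (P), Eq.~\eqref{main} is false with any constant. All proofs are
in the Supplemental Material.

The difficulty is that $e^{-iHt}$ drives the gas far from equilibrium, where its
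correlations are unknown. We avoid that state by using a trial evolution that
spreads the frozen-atom phase $e^{-iUt}$ over a short imaginary time. Positivity
bounds the defect of this evolution by an equilibrium two-point function.
Applying the trial evolution from both ends of the time interval makes the error
quadratic in the defect.

To state the consequence for line shapes, let $d$ be the largest difference
between the cumulative distribution of $A/2\pi$ and that of the Gaussian with the
same mean and variance. Define $d_{\rm cl}$ likewise from $A_{\rm cl}$.

\medskip\noindent\textbf{Corollary 1.} \emph{Let $\sigma>0$ and
$\delta=\max\{(F/\sigma^3)^{1/4},(FT/\sigma^4)^{1/5}\}$. Then}
\begin{equation}\label{kol}
d\le2d_{\rm cl}+2\delta,\qquad d_{\rm cl}\le2d+2\delta .
\end{equation}

Whenever $\delta\to0$, the line therefore becomes Gaussian if and only if $U$
obeys a central limit theorem in equilibrium. No sharp molecular line can carry
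more than the fraction $2d$ of the spectral weight.

Consider a homogeneous gas of density $\rho$ in a periodic volume $\mathcal V$
that does not interact with the unexcited impurity. Both parameters then follow
from the static structure factor $\mathcal S(\vq)$ and the Fourier transform
$V_\vq$ of the potential:
\begin{equation}\label{struct}
\sigma^2=\frac\rho{\mathcal V}\sum_\vq|V_\vq|^2\mathcal S(\vq),\qquad
F=\frac\rho{\mathcal V}\sum_\vq|V_\vq|^2q^2
\Big[\frac1{2m}+\frac{\mathcal S(\vq)}{2M}\Big].
\end{equation}
The examples below are of this type.

\textit{Zero temperature line shape.---} Take first an ideal condensate in a large
volume, with $V$ Lipschitz and of compact support. Then
$\sigma^2=\rho\int V^2$ and $F=\rho\int|\nabla V|^2/2m_r$, where $m_r$ is the
reduced mass. Equation~\eqref{main0} becomes
\begin{equation}\label{ideal}
\Big|S(t)-\exp\Big[\rho\!\int\!(e^{-iVt}-1)\,d^3r\Big]\Big|
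\le\frac{(\sigma t)^3}{5}\sqrt{\frac{\rho_*}{\rho}},\qquad
\rho_*=\frac{(\int|\nabla V|^2)^2}{4m_r^2(\int V^2)^3}.
\end{equation}
Since $U$ is a sum of independent bounded terms, the Berry-Esseen theorem
\cite{Feller} gives $d_{\rm cl}=O(\rho^{-1/2})$. Corollary~1 then proves the
Gaussian limit of Ref.~\cite{SSD} for every impurity mass, with recoil treated
exactly.

Next we add interactions, in the Gross-Pitaevskii regime. The gas lives on the
unit three-dimensional torus, with $m=1/2$ and
$W=\sum_{i<j}N^2w(N(\vr_i-\vr_j))$. Here $w\in L^3$ is nonnegative, radial and
compactly supported, with scattering length $a$. The impurity potential is not
scaled down with $N$.

\medskip\noindent\textbf{Corollary 2.} \emph{Fix $M\in(0,\infty]$ and a
nonconstant Lipschitz $V$. At $T=0$ and for $N\to\infty$, the distribution of
$(\omega-N\int V)/\sqrt N$ under $A/2\pi$ converges to a centered Gaussian of
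variance}
\begin{equation}\label{GP}
\sum_{\vq\ne0}|V_\vq|^2\frac{q}{\sqrt{q^2+16\pi a}} .
\end{equation}

The equilibrium input is the central limit theorem of Rademacher and Schlein
\cite{RS}, which Eq.~\eqref{main0} transfers to the quench. Although the
boson-boson interaction has no time to act during the decay of $S(t)$, it changes
the width at leading order through the initial state. It suppresses the
contribution of all Fourier components of $V$ with wavelengths beyond the healing
length.

\textit{Finite temperature line shape.---} A large number of atoms in the orbit
does not guarantee a Gaussian. Consider the three-dimensional ideal gas at fixed
chemical potential $\mu<0$, and let $S$ denote any infinite-volume limit point of
the overlap. As $T\to\infty$, the density grows as $T^{3/2}$ and its ratio to the
critical density tends to one.

\medskip\noindent\textbf{Corollary 3.} \emph{Fix $M\in(0,\infty]$ and a compactly
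supported Lipschitz $V\ne0$. Let $\lambda_k$ be the eigenvalues of
$(h_0-\mu)^{-1/2}V(h_0-\mu)^{-1/2}$, where $h_0=\mathbf p^2/2m$. For every real
$z$,}
\begin{equation}\label{crit}
\lim_{T\to\infty}e^{iz\langle U\rangle/T}S(z/T)
=\prod_k\frac{e^{iz\lambda_k}}{1+iz\lambda_k}.
\end{equation}

This line has width proportional to $T\propto\rho^{2/3}$, in place of
$\rho^{1/2}$. In units of $T$ its fourth cumulant is $6\sum_k\lambda_k^4>0$, so it
is never Gaussian. For attractive $V$ it is skewed to the red. Non-Gaussian
number fluctuations of the critical ideal gas are well known \cite{Koch,Vogel}.
Equation~\eqref{crit} shows that their local counterpart survives both recoil and
thermal motion, and appears directly in the spectrum.

\textit{Experimental implications.---} A finite lifetime or laser linewidth
convolves the spectrum with a Lorentzian of half-width $\eta$. Integrating
Eq.~\eqref{mainT} against $2e^{-\eta t}$ gives, at every detuning,
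\begin{equation}\label{lor}
|A^{\eta}(\omega)-A_{\rm cl}^{\eta}(\omega)|
\le\frac{12F}{\eta^4}+\frac{4FT}{\eta^5}.
\end{equation}
At $T=0$ the right side improves to $12F/5\eta^4$. The trap is part of $W$, so no
local density approximation is involved. Both $A_{\rm cl}$ and $F$ are averages
over equilibrium positions, which path-integral Monte Carlo can sample without a
sign problem. Equation~\eqref{lor} thus supplies a real-frequency spectrum with a
rigorous systematic error bar and no analytic continuation. If narrow inner wells
make $F$ large, Eq.~\eqref{main} is the better bound, since the weight of a
frequency $\omega$ in $\Delta(t)$ saturates for $|\omega|t\gg1$.

\textit{Summary and Outlook.---} We have bounded the distance between the exact
spectrum of an impurity in a Bose gas and an equilibrium distribution, for all
interactions, masses and temperatures. Since $S(t)$ is the characteristic
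function of work \cite{Talkner}, the theorem also applies to the work done in any
sudden, bounded change of potential in a system obeying (P).

The bounds are informative only at times for which their right sides are small.
They do not determine individual molecular lines. The rate
$d=O(\rho^{-1/8})$ that Corollary~1 gives for an ideal condensate is slower than
the rate $\rho^{-1/2}$ available for a static impurity, and we do not claim it is
optimal. Whether $U$ is Gaussian in a given interacting gas remains a separate
equilibrium problem. Recent results on local counting statistics of thermal gases
\cite{DNR} are a natural next input.

\section*{Supplemental Material}

\textbf{Notation and sum rule.---} Fix $N$, $t>0$ and $\beta<\infty$.
Equations~\eqref{main} and \eqref{mainT} at $T=0$ follow by letting
$\beta\to\infty$. The estimates below are linear in $F$, or in
${\rm Re}\,\Delta$ and ${\rm Im}\,\Delta$, so averaging them over $N$ gives the
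grand-canonical case.

By (P), $H_0$ has a basis of real eigenfunctions $|n\rangle$, with energies $E_n$
and Gibbs weights $p_n$. Put $\omega_{mn}=E_m-E_n$. Every bounded function $g$ of
the positions, real or complex, satisfies $g_{mn}=g_{nm}$. Define
$\nu=\sum_{mn}p_nU_{mn}^2\,\delta_{\omega_{mn}}$, so that
$\langle U(s)U\rangle=\int e^{-i\omega s}d\nu$ and
\begin{equation}
\Delta(t)=\int\frac{e^{-i\omega t}-1+i\omega t+\omega^2t^2/2}{\omega^2}\,d\nu .
\end{equation}
Since $p_n=\sqrt{p_mp_n}\,e^{\beta\omega_{mn}/2}$, an odd integrand may be
multiplied by $\tanh(\beta\omega/2)$ without changing its $\nu$-integral. Write
\[
x=|\omega|t,\qquad\theta=\tanh(\beta|\omega|/2),\qquad
j=2(1-\cos x)/x^2\in[0,1].
\]
Then
\begin{equation}\label{RI}
R\equiv{\rm Re}\,\Delta=\frac{t^2}2\int(1-j)\,d\nu,\qquad
I\equiv{\rm Im}\,\Delta=t^2\!\int\theta\,\frac{x-\sin x}{x^2}\,d\nu
\ge\frac{t^2}6\int\theta xj\,d\nu .
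\end{equation}
The last step is the inequality $x\ge3\sin x/(2+\cos x)$. It holds because the
difference of its two sides vanishes at $0$ and has derivative
$(1-\cos x)^2/(2+\cos x)^2$.

For Lipschitz $V$, integration by parts shows that the quadratic form
$\langle n|U(H_0-E_n)U|n\rangle$ equals the expectation in $|n\rangle$ of the
function averaged in Eq.~\eqref{F}. Hence $\int\omega\,d\nu=F$. Negative
frequencies contribute a finite amount because $|\omega|e^{-\beta|\omega|}$ is
bounded. Thus $\int|\omega|\,d\nu<\infty$, and $\Delta=iFt^3/6+o(t^3)$ by
dominated convergence.

\medskip
\textbf{Trial evolutions.---} The following is a quantitative form of the
stationarity of transition amplitudes \cite{LS}. Let $K$ be a real self-adjoint
operator on an $L^2$ space, $\Omega$ a real unit vector, and $(a,b)=\int ab$ the
bilinear pairing. Let $v_s$ be a differentiable path in the domain of $K$, with
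$v_0=\Omega$ and continuous defect $r_s=(i\partial_s-K)v_s$. Then
\begin{equation}\label{duh}
(\Omega,e^{-itK}\Omega)=(\Omega,v_t)+i\int_0^t(v_{t-s},r_s)\,ds+\mathcal R,\qquad
|\mathcal R|\le\iint_{\substack{s,s'\ge0\\ s+s'\le t}}\|r_s\|\|r_{s'}\|\,ds\,ds'.
\end{equation}
To see this, start from Duhamel's formula
$e^{-itK}\Omega=v_t+i\int_0^te^{-i(t-s)K}r_s\,ds$. Since $K$ is real,
$(\Omega,e^{-i(t-s)K}r_s)=(e^{-i(t-s)K}\Omega,r_s)$. The same formula gives
$\|e^{-i(t-s)K}\Omega-v_{t-s}\|\le\int_0^{t-s}\|r_{s'}\|ds'$, which proves
Eq.~\eqref{duh}.

\medskip
\textbf{The imaginary-time trial state.---} We work with Hilbert-Schmidt
operators, viewed as square-integrable kernels $a(X,Y)$ of two configurations.
Set
\[
\Omega=\varrho^{1/2},\qquad\mathcal La=[H_0,a],\qquad Ka=\mathcal La+Ua .
\]
Then $S(t)=(\Omega,e^{-itK}\Omega)$.

By (P), products of the kernels of $e^{-uH_0}$ around a circle of length $\beta$,
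divided by $Z$, are probability densities. They define the usual stationary
periodic path $X_u$ \cite{KL}, whose expectation we denote by $\E$. The pair
$(X_0,X_{\beta/2})$ has density $\Omega(X,Y)^2$. Given this pair, the halves
$(X_u)$ and $(X_{-u})$, $0<u<\beta/2$, are independent and identically
distributed. For bounded $g$ define
\begin{equation}\label{vario}
\gamma_g(u)=\E|g(X_u)-g(X_0)|^2
=2\sum_{mn}\sqrt{p_mp_n}\,|g_{mn}|^2
\Big[\cosh\frac{\beta\omega_{mn}}2-\cosh\Big(\big(\tfrac\beta2-u\big)\omega_{mn}\Big)\Big].
\end{equation}
On $[0,\beta/2]$ this function is increasing and concave, and $-\gamma_g''$ is
decreasing. We write $\gamma$ for $g=U$ and $\gamma_s$ for $g=e^{-isU}$. The first
expression in Eq.~\eqref{vario} gives
\begin{equation}\label{contr}
\gamma_s(u)\le s^2\gamma(u),
\end{equation}
and the second gives $\gamma'(0)=2F$.

Fix $0<\tau\le\beta/4$ and choose
\begin{equation}
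v_s=Z^{-1/2}\,e^{-\tau H_0}\,e^{-isU}\,e^{-(\beta/2-\tau)H_0}.
\end{equation}
The two smoothing factors place $v_s$ in the domain of $K$. Clearly $v_0=\Omega$
and $(\Omega,v_t)=\Scl(t)$. Abbreviate $U_u=U(X_u)$, and let $\E_{XY}$ be the
expectation conditioned on $X_0=X$ and $X_{\beta/2}=Y$. The defect is
$r_s=q_s-\mathcal Lv_s$, where
\begin{equation}
v_s(X,Y)=\Omega(X,Y)\,\E_{XY}\big[e^{-isU_\tau}\big],\qquad
q_s(X,Y)=\Omega(X,Y)\,\E_{XY}\big[(U_\tau-U_0)e^{-isU_\tau}\big].
\end{equation}

We first estimate the terms containing $q_s$. Jensen's inequality gives
$\|q_s\|^2\le\gamma(\tau)$. Let $f(y)=e^{-ity}$, and denote its divided
differences by square brackets. Conditional independence of the two halves yields
\begin{equation}
J\equiv i\int_0^t(v_{t-s},q_s)\,ds
=i\int_0^t\E\big[e^{-i(t-s)U_{-\tau}-isU_\tau}(U_\tau-U_0)\big]ds
=\E\big[f[U_{-\tau},U_\tau]\,(U_0-U_\tau)\big].
\end{equation}
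Newton's interpolation formula reads
\[
f(U_0)-f(U_\tau)=f[U_{-\tau},U_\tau](U_0-U_\tau)
+f[U_{-\tau},U_\tau,U_0]\,(U_0-U_\tau)(U_0-U_{-\tau}).
\]
The left side has mean zero by stationarity. A second divided difference is an
average of $f''/2$, so its modulus is at most $t^2/2$. The Cauchy-Schwarz
inequality now gives $|J|\le t^2\gamma(\tau)/2$.

For the terms containing $\mathcal Lv_s$, suppose that for all $s$
\begin{equation}\label{G}
\gamma_s'(2\tau)\le2G_1s^2,\qquad-\gamma_s''(2\tau)\le2G_2s^2 .
\end{equation}
In the energy basis
$(v_s)_{mn}=\sqrt{p_n}\,e^{-\tau\omega_{mn}}(e^{-isU})_{mn}$. Symmetrizing in $m$
and $n$ gives $\|\mathcal Lv_s\|^2=-\gamma_s''(2\tau)/2\le G_2s^2$, and
\[
(v_{t-s},\mathcal Lv_s)=\sum_{mn}\sqrt{p_mp_n}\;\omega_{mn}
\sinh\!\Big(\big(\tfrac\beta2-2\tau\big)\omega_{mn}\Big)\,
(e^{-i(t-s)U})_{mn}(e^{-isU})_{mn}.
\]
The weights multiplying the matrix elements are nonnegative. By Cauchy-Schwarz,
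the modulus of the sum is at most
$\frac12[\gamma_{t-s}'(2\tau)\gamma_s'(2\tau)]^{1/2}\le G_1s(t-s)$.

We insert these bounds and $\|r_s\|\le\sqrt{\gamma(\tau)}+s\sqrt{G_2}$ into
Eq.~\eqref{duh}. The result is
\begin{equation}\label{master}
|S-\Scl|\le t^2\gamma(\tau)+\frac{t^3}6G_1+\frac{t^3}3\sqrt{\gamma(\tau)G_2}
+\frac{t^4}{24}G_2 .
\end{equation}

\medskip
\textbf{Proof of the thermal sum-rule bound.---} Concavity gives
$\gamma(\tau)\le2F\tau$, and Eq.~\eqref{contr} gives $\gamma_s'(0)\le2Fs^2$. Thus
$G_1=F$ is admissible. Since $-\gamma_s''$ decreases,
\[
-2\tau\gamma_s''(2\tau)\le\gamma_s'(0)-\gamma_s'(2\tau)\le2Fs^2,
\]
so $G_2=F/2\tau$ is admissible. Equation~\eqref{master} becomes
$|S-\Scl|\le F[2\tau t^2+t^3/2+t^4/(48\tau)]$. Choose $1/\tau=4T+10/t$, which
respects $\tau\le\beta/4$. The bracket is then at most
$(\frac15+\frac12+\frac5{24})t^3+Tt^4/12$. This proves Eq.~\eqref{mainT}.

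\medskip
\textbf{Proof of the second-order bound for $t\le3\beta/8$.---} For
$u\le\beta/2$, Eq.~\eqref{vario} can be written as
\[
\gamma(u)=2\int\frac{(1-e^{-u|\omega|})(1-e^{-(\beta-u)|\omega|})}
{1+e^{-\beta|\omega|}}\,d\nu\le2\int\theta\min(1,xu/t)\,d\nu .
\]
A minimum is bounded by any convex combination, so
$\min(1,xu/t)\le(1-j)+jxu/t$. With Eq.~\eqref{RI} this gives
\begin{equation}\label{gRI}
t^2\gamma(u)\le4R+12\,(u/t)\,I .
\end{equation}

Take $\tau=t/3$, so that $4\tau\le\beta/2$. Concavity gives
$\gamma_s'(2\tau)\le\gamma_s(2\tau)/2\tau$. Applying $y^2\le2\cosh y-2$ with
$y=2\tau\omega_{mn}$ to each term of Eq.~\eqref{vario} gives
\[
-4\tau^2\gamma_s''(2\tau)\le2\gamma_s(2\tau)-\gamma_s(4\tau)\le\gamma_s(2\tau).
\]
By Eq.~\eqref{contr}, we may therefore use $G_1=\gamma(2\tau)/4\tau$ and
$G_2=\gamma(2\tau)/8\tau^2$ in Eq.~\eqref{master}. Together with
$\sqrt{\gamma(\tau)\gamma(2\tau)/8}\le\gamma(\tau)/4+\gamma(2\tau)/8$ and
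Eq.~\eqref{gRI}, this yields
\begin{equation}
|S-\Scl|\le t^2\Big[\frac54\gamma(\tau)+\frac{19}{64}\gamma(2\tau)\Big]
\le\frac{99}{16}R+\frac{59}8I\le10\sqrt{R^2+I^2}.
\end{equation}

\medskip
\textbf{Proof of the second-order bound for $t\ge3\beta/8$.---} Here we let the
trial phase act on $\Omega$ from the right. Let $\mathcal W(t,s)$ be the
propagator generated by $U(s)$, so that
$S(t)=\tr[\Omega\,\mathcal W(t,0)\Omega]$. For a bounded self-adjoint $B$ put
$D_s=\Omega B-U(s)\Omega$. Duhamel's formula, applied forward and backward in
time, gives
\[
\mathcal W(t,0)\Omega=\Omega e^{-itB}+i\int_0^t\mathcal W(t,s)D_se^{-isB}ds,\qquad
\|\mathcal W(s,t)\Omega-\Omega e^{i(t-s)B}\|\le\int_s^t\|D_{s'}\|ds'.
\]
Setting $\mathcal D=t^{-1}\int_0^t\|D_s\|^2ds$, we obtain
\begin{equation}\label{right}
\Big|S-\tr(\varrho e^{-itB})-i\int_0^t\tr(e^{-itB}\Omega D_s)\,ds\Big|
\le\frac12\Big(\int_0^t\|D_s\|ds\Big)^2\le\frac{t^2}2\mathcal D .
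\end{equation}

Left multiplication by $U(s)$ commutes with right multiplication by $B$. The two
therefore have a joint distribution in the vector $\Omega$. Average it over
$s\in[0,t]$ and call the resulting pair of random variables $(\xi,\zeta)$. Then
$\E f(\xi)=\Scl(t)$ and $\E(\xi-\zeta)^2=\mathcal D$. The two terms subtracted
from $S$ in Eq.~\eqref{right} add up to $\E[f(\zeta)+f'(\zeta)(\xi-\zeta)]$. By
Taylor's theorem this differs from $\E f(\xi)$ by at most $t^2\mathcal D/2$.
Hence $|S-\Scl|\le t^2\mathcal D$.

Now choose
\[
B_{mn}=\frac{U_{mn}}{\cosh(\beta\omega_{mn}/2)}\;\frac1t\int_0^te^{i\omega_{mn}s}ds .
\]
Since $1/\cosh$ is the Fourier transform of a probability density, $B$ is an
average of operators $U(s)$. It is thus bounded and self-adjoint. The time
average in $B_{mn}$ has squared modulus $j$. Writing
$c=\cosh(\beta\omega_{mn}/2)$ and symmetrizing in $m$ and $n$, we find
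\[
\mathcal D=\sum_{mn}U_{mn}^2\Big[p_n+\frac{p_mj}{c^2}-\frac{2\sqrt{p_mp_n}\,j}{c}\Big]
=\int\Big(1-\frac j{c^2}\Big)d\nu=\int\big[(1-j)+\theta^2j\big]d\nu .
\]
Because $\theta\le\beta x/2t$, Eq.~\eqref{RI} gives
\begin{equation}
|S-\Scl|\le2R+\frac{3\beta}tI\le2R+8I\le10\sqrt{R^2+I^2}.
\end{equation}
This completes the proof of Eq.~\eqref{main}.

\medskip
\textbf{Proof of the ground-state bound.---} We may assume $F>0$, since otherwise
Eq.~\eqref{mainT} applies. Let $\psi\ge0$ be the ground state and
$L_0=\psi^{-1}(H_0-E_0)\psi$ on $L^2(\psi^2)$. Then
$S(t)=(1,e^{-it(L_0+U)}1)$, and by (P) the operators $e^{-hL_0}$ are reversible
Markov operators. It suffices to prove the bound with $L_0$ replaced by the
bounded generator $L=(1-e^{-hL_0})/h$. Indeed, $L+U\to L_0+U$ in the strong
resolvent sense as $h\to0$. We have
\[
\langle g,Lg'\rangle=\frac1{2h}\,\E\big[\overline{\delta g}\,\delta g'\big],\qquad
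\delta g=g(X_h)-g(X_0),\qquad\langle U,LU\rangle\le F .
\]

Choose units with $t=1$, put $\kappa=1/\sqrt2$, and take
$v_s=e^{-s(\kappa L+iU)}1$. This is the evolution used in the stochastic
line-shape theory of Anderson and Kubo \cite{AK}. The Trotter formula gives
$|v_s|\le1$ pointwise. The defect is $-(1+i\kappa)Lv_s$ for $K=L+U$, and
$-i\kappa Lv_s$ for $K=U$. Put $\ell(s)=\|Lv_s\|$ and
$\mathcal E(s)=\langle v_s,Lv_s\rangle$. Subtracting the two instances of
Eq.~\eqref{duh}, and using $|1+i\kappa|^2+\kappa^2=2$, we get
\begin{equation}\label{gs}
|S-\Scl|\le\int_0^1\sqrt{\mathcal E(s)\mathcal E(1-s)}\,ds
+2\iint_{s+s'\le1}\ell(s)\ell(s')\,ds\,ds'.
\end{equation}

Next, $\mathcal E'=-2\kappa\ell^2+2\,{\rm Im}\langle Lv,Uv\rangle$. Write
$\delta(Uv)=U_{\rm av}\delta v+v_{\rm av}\delta U$, where the subscript denotes
the mean of the values at $X_0$ and $X_h$. The first term contributes nothing to
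the imaginary part, and $|v_{\rm av}|\le1$. Therefore
\begin{equation}\label{energy}
\sqrt2\,\ell^2\le2\sqrt{F\mathcal E}-\mathcal E' .
\end{equation}

Define $\alpha(s)\ge0$ by $\mathcal E=Fs^2\alpha^2$. The first term in
Eq.~\eqref{gs} is at most $F\int_0^1s(1-s)\alpha^2ds$. For the second, use
$2\ell(s)\ell(s')\le\ell(s)^2s'/s+\ell(s')^2s/s'$, then Eq.~\eqref{energy}, and
integrate by parts. The boundary terms vanish because $\mathcal E=O(s^2)$. The
second term is thus at most
\[
\int_0^1\ell^2\frac{(1-s)^2}s\,ds
\le\frac F{\sqrt2}\int_0^1\big[2\alpha(1-s)^2-\alpha^2(1-s^2)\big]ds .
\]
With $b=\sqrt2-1$, adding the two bounds and maximizing over $\alpha$ at each $s$
gives
\[
\frac{|S-\Scl|}F\le\frac1{\sqrt2}\int_0^1(1-s)\big[2\alpha(1-s)-\alpha^2(1-bs)\big]ds
\le\frac1{\sqrt2}\int_0^1\frac{(1-s)^3}{1-bs}\,ds .
\]
Since $(1-bs)^{-1}\le1+bs+b^2s^2/(1-b)$, the right side is at most
$\frac1{\sqrt2}\big[\frac14+\frac b{20}+\frac{b^2}{60(1-b)}\big]<0.195$. This
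proves Eq.~\eqref{main0}.

\medskip
\textbf{Sharpness and the role of positivity.---} Both $F$ and $\Delta$ are
quadratic in $U$. Replacing $U$ by $\lambda U$ and letting $\lambda\to0$, any
general bound $|S-\Scl|\le F(c_1t^3+c_2Tt^4)$ must also bound $|\Delta|$. Short
times then force $c_1\ge1/6$.

For $c_2$, take one boson in a periodic box, a static impurity and
$V=\cos(\vq\cdot\vr)$. Let $m\to\infty$ at fixed $T>0$. Then $F=q^2/4m$ and
$\int\omega^4d\nu=O(m^{-2})$. Moreover $\int\omega^2d\nu\ge2TF$, because
$F=\int|\omega|\theta\,d\nu$. Hence
\[
R\ge\int\Big(\frac{\omega^2t^4}{24}-\frac{\omega^4t^6}{720}\Big)d\nu
\ge F\Big[\frac{Tt^4}{12}-o(1)\Big]
\]
for each fixed $t$. Taking $t$ large forces $c_2\ge1/12$.

Finally, consider three levels at $T=0$, with $H_0={\rm diag}(0,\epsilon,\Lambda)$
and $U=|1\rangle\langle2|+|2\rangle\langle3|+{\rm h.c.}$ As $\epsilon\to0$ and
$\Lambda\to\infty$, one has $\Delta\to0$ and $S\to\cos t$, while
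$\Scl=[1+\cos(\sqrt2\,t)]/2$. So Eq.~\eqref{main} does not extend to arbitrary
Hamiltonians, whatever the constant.

\medskip
\textbf{Proof of Corollary 1.---} We use Esseen's smoothing lemma
(Ref.~\cite{Feller}, Sec.~XVI.3, Lemma~1). Suppose a distribution function and
the standard normal one are both convolved with the kernel whose Fourier
transform is $(1-|z|/\Lambda)_+$, and let $d_\Lambda$ be the largest difference
after convolution. The lemma states that
$d\le2d_\Lambda+24/(\pi\sqrt{2\pi}\,\Lambda)$.

By Eq.~\eqref{mainT}, the standardized characteristic functions of $A$ and
$A_{\rm cl}$ differ by at most $\delta^4|z|^3+\delta^5z^4/12$. Fourier inversion
and the triangle inequality give
\[
d_\Lambda\le d_{\rm cl}+\frac1\pi\int_0^\Lambda
\Big(\delta^4z^2+\frac{\delta^5z^3}{12}\Big)\Big(1-\frac z\Lambda\Big)dz
=d_{\rm cl}+\frac1\pi\Big(\frac{\delta^4\Lambda^3}{12}+\frac{\delta^5\Lambda^4}{240}\Big).
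\]
With $\Lambda=2/\delta$ we find
$d\le2d_{\rm cl}+\big[\frac{22}{15\pi}+\frac{12}{\pi\sqrt{2\pi}}\big]\delta$, and
the bracket is smaller than $2$. Exchanging $A$ and $A_{\rm cl}$ gives the other
inequality.

\medskip
\textbf{Proof of Corollary 2.---} We use two known facts about the ground state
$\psi_N$ of the gas, under the stated assumptions on $w$. First, the number $N_+$
of atoms outside the zero-momentum mode $\varphi_0$ satisfies
$\langle N_+\rangle\le C$ uniformly in $N$ \cite{BBCS}. Second, for bounded, real,
nonconstant $V$, the variable $N^{-1/2}\sum_i[V(\vr_i)-\int V]$ converges in law to
a centered Gaussian of variance $\sum_{\vq\ne0}|V_\vq|^2e^{2\mu_q}$, where
$\mu_q=\frac14\ln[q^2/(q^2+16\pi a)]$. This is Corollary~1.2 of Ref.~\cite{RS}
applied to a multiplication operator, and the variance equals Eq.~\eqref{GP}. By
translation invariance, the law of $U$ does not depend on $\vR$.

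It remains to bound $F$. For a bounded real function $g$ with $\int g=0$,
decompose $\sum_ig(\vr_i)$ into $a^\dagger(g\varphi_0)a(\varphi_0)$, its adjoint,
and a part acting only on the excited atoms. Using $N_+\le N$, each of the three
maps $\psi_N$ to a vector of norm at most
$\|g\|_\infty\sqrt{N\langle N_++1\rangle}$. Taking for $g$ the components of
$\nabla V$ shows that the recoil term in Eq.~\eqref{F} is $O(N)$. So is the first
term. Equation~\eqref{main0} now gives
$|S(z/\sqrt N)-\Scl(z/\sqrt N)|=O(|z|^3N^{-1/2})$, and L\'evy's continuity theorem
completes the proof.

\medskip
\textbf{Proof of Corollary 3.---} The positions in a grand-canonical ideal Bose
gas form a Poisson process with random intensity $|\phi(\vr)|^2$. Here $\phi$ is a
complex Gaussian field with covariance $\hat n=(e^{(h_0-\mu)/T}-1)^{-1}$
\cite{Macchi}. For $\mu<0$ the covariance kernel converges locally uniformly as
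the volume grows. Thus $F$ and $\Scl$ converge, and Eq.~\eqref{mainT} holds for
every limit point of $S$.

For bounded, real, compactly supported $g$, the variance of $\sum_ig(\vr_i)$ is
$\rho\int g^2+\|\hat n^{1/2}g\,\hat n^{1/2}\|_{\rm HS}^2$. Since
$n(p)\le2mT/p^2$,
\begin{equation}\label{HS}
\|\hat n^{1/2}g\,\hat n^{1/2}\|_{\rm HS}^2
\le(2mT)^2\!\iint\frac{d^3p\,d^3q}{(2\pi)^6}\frac{|g_{\mathbf p-\vq}|^2}{p^2q^2}
=(2mT)^2\!\iint\frac{g(\vr)g(\vr')}{(4\pi|\vr-\vr'|)^2}\,d^3r\,d^3r'<\infty .
\end{equation}
Applying this to the components of $\nabla V$, and using $\rho=O(T^{3/2})$, gives
$F=O(T^2)$. Equation~\eqref{mainT} then shows that
$S(z/T)-\Scl(z/T)=O(1/T)$ for fixed $z$.

The shot noise $U-\int V|\phi|^2$ has mean zero and variance
$\rho\int V^2=o(T^2)$, so it does not affect the limit. Diagonalizing the
remaining Gaussian quadratic form gives
\[
e^{iz\langle U\rangle/T}\Scl(z/T)={\det}_2(1+izQ_T)^{-1}+o(1),\qquad
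Q_T=\hat n^{1/2}V\hat n^{1/2}/T,
\]
where ${\det}_2(1+Q)=\det[(1+Q)e^{-Q}]$. Pointwise,
$n(p)/T\to(p^2/2m-\mu)^{-1}$. By Eq.~\eqref{HS} and dominated convergence, $Q_T$
tends to $(h_0-\mu)^{-1/2}V(h_0-\mu)^{-1/2}$ in Hilbert-Schmidt norm. The function
${\det}_2$ is continuous in this norm \cite{Simon}, which proves
Eq.~\eqref{crit}.

\begin{thebibliography}{99}
\bibitem{Greene} C. H. Greene, A. S. Dickinson, and H. R. Sadeghpour,
Phys. Rev. Lett. \textbf{85}, 2458 (2000).
\bibitem{Gaj} A. Gaj \textit{et al.}, Nat. Commun. \textbf{5}, 4546 (2014).
\bibitem{SSD} R. Schmidt, H. R. Sadeghpour, and E. Demler,
Phys. Rev. Lett. \textbf{116}, 105302 (2016); arXiv:1510.09183.
\bibitem{Camargo} F. Camargo \textit{et al.},
Phys. Rev. Lett. \textbf{120}, 083401 (2018).
\bibitem{Drescher} M. Drescher, M. Salmhofer, and T. Enss, arXiv:2403.13582.
\bibitem{Durst} A. A. T. Durst and M. T. Eiles, arXiv:2404.03980.
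\bibitem{Schmidt18} R. Schmidt \textit{et al.},
Phys. Rev. A \textbf{97}, 022707 (2018); arXiv:1709.01838.
\bibitem{Etrych} J. Etrych \textit{et al.}, arXiv:2508.06493.
\bibitem{Lampart} J. Lampart, P. Pickl, and S. Spruck, arXiv:2604.11976.
\bibitem{Margenau} H. Margenau, Phys. Rev. \textbf{48}, 755 (1935).
\bibitem{Lax} M. Lax, J. Chem. Phys. \textbf{20}, 1752 (1952).
\bibitem{Schlag} M. Schlagm\"uller \textit{et al.},
Phys. Rev. Lett. \textbf{116}, 053001 (2016).
\bibitem{Hupper} B. H\"upper and B. Eckhardt,
Phys. Rev. A \textbf{57}, 1536 (1998).
\bibitem{Feller} W. Feller, \textit{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. (Wiley, 1971).
\bibitem{RS} S. Rademacher and B. Schlein, arXiv:1903.00365.
\bibitem{Koch} V. V. Kocharovsky and Vl. V. Kocharovsky,
J. Phys. A \textbf{43}, 225001 (2010).
\bibitem{Vogel} Q. Vogel, arXiv:2605.09180.
\bibitem{Talkner} P. Talkner, E. Lutz, and P. H\"anggi,
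Phys. Rev. E \textbf{75}, 050102 (2007).
\bibitem{DNR} A. Deuchert, M. Napi\'orkowski, and B. Ruba, arXiv:2609.12804.
\bibitem{LS} B. A. Lippmann and J. Schwinger, Phys. Rev. \textbf{79}, 469 (1950).
\bibitem{KL} A. Klein and L. J. Landau, J. Funct. Anal. \textbf{42}, 368 (1981).
\bibitem{AK} P. W. Anderson, J. Phys. Soc. Jpn. \textbf{9}, 316 (1954);
R. Kubo, \textit{ibid.} \textbf{9}, 935 (1954).
\bibitem{BBCS} C. Boccato, C. Brennecke, S. Cenatiempo, and B. Schlein,
Commun. Math. Phys. \textbf{376}, 1311 (2020).
\bibitem{Macchi} O. Macchi, Adv. Appl. Probab. \textbf{7}, 83 (1975).
\bibitem{Simon} B. Simon, \textit{Trace Ideals and Their Applications}, 2nd ed.
(AMS, 2005), Chap.~9.
\end{thebibliography}
\end{document}
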